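\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\d{\partial}
\def\HH{\mathcal{H}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\dist{\operatorname{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{Uniform convergence to quasi-stationary distributions in infinite dimension and applications to random strings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study systems of stochastic reaction-diffusion equations in one space variable, driven by non-degenerate multiplicative space-time white noise and absorbed when the solution touches the boundary of a bounded Lipschitz domain $D\subset\R^d$. With Neumann boundary conditions, we prove that the law conditioned on survival converges exponentially fast in total variation, uniformly in the initial condition, for every such domain. With periodic boundary conditions and contractible initial loops, the answer depends on the fundamental group of $D$. Uniform convergence holds if its Dehn function is at most quadratic, and fails if this function is not at most cubic. In particular, it holds in all Lipschitz domains when $d\leq 3$ and fails in some smooth domains for every $d\geq 4$. The proofs rest on a criterion for absorbed Markov processes which requires no local compactness.
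\end{abstract}

\section{Introduction}

Consider a Markov process $X$ with values in $E\cup\{\d\}$, where the cemetery point $\d$ is reached at an almost surely finite time $\tau_\d$. Suppose that survival up to any given time has positive probability from every point of $E$. The question studied here is whether the conditioned process forgets its initial law at a uniform exponential speed. More precisely, we ask for a probability measure $\alpha$ on $E$ and constants $B,\gamma>0$ such that
\begin{equation}\label{eq:cv}
\left\|\P_\mu(X_t\in\cdot\mid t<\tau_\d)-\alpha\right\|_{TV}\leq Be^{-\gamma t}
\end{equation}
for all $t\geq0$ and all initial laws $\mu$ on $E$. Here $\|\cdot\|_{TV}$ is the total mass of the absolute value of a signed measure. When \eqref{eq:cv} holds, $\alpha$ is the only quasi-stationary distribution of $X$.

The aim of this paper is to obtain \eqref{eq:cv} for infinite-dimensional diffusions absorbed at a boundary. Our first result (Theorem~\ref{thm:criterion}) is a general criterion, which compares the time needed to enter large compact sets with the cost of going from these sets to a reference point. Our main result (Theorem~\ref{thm:main}) concerns the random string~\cite{Fu}, that is, the $\R^d$-valued solution of
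\[
\d_tu=\d_x^2u+b(x,u)+\sigma(x,u)\dot W,
\]
absorbed as soon as one of its points leaves a bounded Lipschitz domain $D$. For strings with free ends, \eqref{eq:cv} always holds. No reversibility, convexity, comparison principle or smallness of the coefficients is needed. For closed strings, we give a sufficient condition and a necessary condition, with the same critical exponent, in terms of the energy required to contract a loop inside $D$. They show that the fundamental group of a smooth bounded domain can prevent uniform convergence (Corollary~\ref{cor:dehn}), which never happens for a finite-dimensional elliptic diffusion with smooth coefficients.

\bigskip

In finite dimension, \eqref{eq:cv} has been derived from intrinsic ultracontractivity~\cite{DS,KP} and by coupling~\cite{DV}. Champagnat, Coulibaly-Pasquier and Villemonais~\cite{CCV}, whose paper is the starting point of this one, deduced it from two-sided estimates or from gradient estimates. Criteria based on Lyapunov functions~\cite{CV23,GNW} apply to very general state spaces, but their bounds deteriorate when the initial law concentrates near the absorbing boundary. Few results concern stochastic partial differential equations. Adams~\cite{Ad} considered additive noise and a nonlinearity dominated by the linear dissipation, and proved convergence to a quasi-stationary distribution in an integrated sense and for almost every initial condition. Fan and Tough~\cite{FT} treated the stochastic FKPP equation, which is absorbed at fixation rather than at the boundary of an open set. Bounds on the probability that a stochastic heat equation stays in a small ball are given in~\cite{AJM}. To our knowledge, \eqref{eq:cv} was not known for a nonlinear stochastic heat equation absorbed at the boundary of a ball of the uniform norm, even for $d=1$ and additive noise. Dehn functions were used in~\cite{BGKL} to bound from below the relaxation times of some dynamics on words, without absorption.

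The methods of~\cite{CCV} do not apply directly. There is no reference measure for which two-sided estimates are available. The approach by gradient estimates needs a compact state space and a survival probability comparable to the distance to the boundary, whereas a string can be close to $\d D$ at arbitrarily many places, and can be arbitrarily long. We keep from~\cite{CCV} the use of the following condition.

\paragraph{Condition (A').} There are $t_0,c_1,c_2>0$ and probability measures $\nu_{x,y}$ on $E$, indexed by $x,y\in E$, such that
\begin{itemize}
\item[(A1')] $\P_z(X_{t_0}\in\cdot\mid t_0<\tau_\d)\geq c_1\nu_{x,y}$ for $z\in\{x,y\}$;
\item[(A2')] $\P_{\nu_{x,y}}(t<\tau_\d)\geq c_2\sup_{z\in E}\P_z(t<\tau_\d)$ for all $t\geq0$.
\end{itemize}

By \cite[Theorem~2.1]{CV16}, Condition~(A') is equivalent to \eqref{eq:cv}. It also gives the existence and uniform exponential ergodicity of the process conditioned to survive forever \cite[Theorem~3.1]{CV16}. Moreover, there are $\lambda_0>0$ and a bounded positive function $\eta$ such that $\alpha(\eta)=1$ and $\E_x[\eta(X_t);t<\tau_\d]=e^{-\lambda_0t}\eta(x)$ \cite[Proposition~2.3]{CV16}. Dividing this identity by $\P_x(t<\tau_\d)$ and using \eqref{eq:cv} yields
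\begin{equation}\label{eq:bhp}
\sup_{x\in E}\left|\frac{\eta(x)e^{-\lambda_0t}}{\P_x(t<\tau_\d)}-1\right|\leq B\|\eta\|_\infty e^{-\gamma t}.
\end{equation}
This is a boundary Harnack principle: the relative error is small however close $x$ is to absorption.

The general criterion is stated and proved in Section~\ref{sec:criterion}. Section~\ref{sec:result} contains the main theorem and Section~\ref{sec:dehn} its topological consequences. The theorem is proved in Section~\ref{sec:proof}, except for a strong Feller estimate which is postponed to Appendix~\ref{sec:app}.

\section{Quasi-stationary behavior under entrance and escape estimates}
\label{sec:criterion}

In this section $E$ is a Polish space and $X$ is a strong Markov process, absorbed in finite time, whose paths are continuous on $[0,\tau_\d)$. We write $P_t\varphi(x)=\E_x[\varphi(X_t);t<\tau_\d]$ and, for a compact set $K\subset E$, $T_K=\inf\{t\geq0:X_t\in K\}$. The first two assumptions are qualitative.
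\begin{itemize}
\item[(H1)] The map $x\mapsto\delta_xP_1$ is continuous on $E$ for the total variation norm.
\item[(H2)] $\P_x(X_1\in V)>0$ for all $x\in E$ and all non-empty open sets $V\subset E$.
\end{itemize}
The other two involve a point $x_*\in E$, a time $t_*>0$, compact sets $K_n\subset E$ and positive numbers $s_n,a_n,b_n$ ($n\geq0$) such that
\begin{equation}\label{eq:sum}
\bar s:=\sum_{n\geq0}s_n<\infty\quad\text{and}\quad\sum_{n\geq0}e^{a_{n+1}-b_n}<\infty .
\end{equation}
\begin{itemize}
\item[(H3)] (Entrance.) $\P_x(s_n<T_{K_n}\wedge\tau_\d)\leq e^{-b_n}$ for all $n\geq0$ and $x\in E$.
\item[(H4)] (Escape.) For every neighborhood $U$ of $x_*$, there is $c_U>0$ such that $\P_x(X_t\in U)\geq c_Ue^{-a_n}$ for all $n\geq0$, $x\in K_n$ and $t\in[t_*,t_*+\bar s]$.
\end{itemize}

\begin{thm}\label{thm:criterion}
If \eqref{eq:sum} and (H1)--(H4) hold, then Condition~(A') is satisfied, and hence so are \eqref{eq:cv} and \eqref{eq:bhp}.
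\end{thm}

\begin{rem}
The first step below is a version of the box method of Bass and Burdzy~\cite{BB}. The second follows an idea of \cite[Section~3.3]{CCV}, where regularity is transferred from the semigroup to the normalized survival probability.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
\emph{Step 1: conditional return near $x_*$.} Set $T=t_*+\bar s$ and $H_n=\{T_{K_n}\leq\sum_{k\geq n}s_k\}$. Let $U$ be a neighborhood of $x_*$. The strong Markov property at $T_{K_n}$ and (H4) give
\[
\P_x(X_T\in U)\geq c_Ue^{-a_n}\P_x(H_n).
\]
On $(H_{n+1}\setminus H_n)\cap\{\bar s<\tau_\d\}$, the process survives and avoids $K_n$ during a time $s_n$ after $T_{K_{n+1}}$. By (H3), this event has probability at most $e^{-b_n}\P_x(H_{n+1})$. Also $\P_x(H_n^c,\ \bar s<\tau_\d)\leq e^{-b_n}$, which tends to $0$. Therefore
\begin{align}
\P_x(T<\tau_\d)&\leq\P_x(H_0)+\sum_{n\geq0}e^{-b_n}\P_x(H_{n+1})\notag\\
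&\leq c_U^{-1}\Big(e^{a_0}+\sum_{n\geq0}e^{a_{n+1}-b_n}\Big)\P_x(X_T\in U)=:C_U\,\P_x(X_T\in U).\label{eq:return}
\end{align}

\emph{Step 2: comparison of survival probabilities.} Let $m(t)=\sup_xP_t\one(x)$ and $h_t=P_t\one/m(t)$. By (H1) and (H2), $P_1\one$ is bounded away from $0$ near $x_*$. So \eqref{eq:return} gives $P_{T+1}\one\geq cP_T\one$ on $E$ for some $c>0$. Applying $P_{t-T}$ for $t\geq T$, and decreasing $c$ to cover $t\leq T$, we get $m(t+1)\geq c\,m(t)$ for all $t\geq0$. Consequently
\begin{equation}\label{eq:equi}
|h_t(x)-h_t(y)|\leq c^{-1}\|\delta_xP_1-\delta_yP_1\|_{TV},\qquad t\geq1.
\end{equation}
Fix $n$ such that $s_n\leq1$ and $e^{-b_n}\leq c/2$. Splitting according to whether $T_{K_n}\leq s_n$, we obtain
\[
c\,m(t)\leq m(t+1)\leq\sup_{K_n}P_t\one+\frac c2\,m(t),
\]
so that $\sup_{K_n}h_t\geq c/2$. By \eqref{eq:equi} and (H1), $K_n$ is covered by finitely many non-empty open sets $V_j$, on each of which every $h_t$, $t\geq1$, oscillates by at most $c/4$. For each $t\geq1$ we thus have $h_t\geq c/4$ on one of them, and
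\[
h_{t+1}(x_*)\geq P_1h_t(x_*)\geq\frac c4\min_j\P_{x_*}(X_1\in V_j)>0.
\]
Using \eqref{eq:equi} again, and $h_t\geq m(2)h_2$ for $t\leq2$, we find a neighborhood $U_1$ of $x_*$ and $c_2>0$ such that $h_t\geq c_2$ on $U_1$ for all $t\geq0$.

\emph{Step 3: conclusion.} Let $p=\P_{x_*}(X_1\in U_1)>0$. Choose a neighborhood $U$ of $x_*$ on which $\|\delta_yP_1-\delta_{x_*}P_1\|_{TV}\leq p/4$, and put $\mu_x=\P_x(X_T\in\cdot\mid X_T\in U)$. Both $\mu_xP_1$ and $\mu_yP_1$ are within $p/4$ of $\delta_{x_*}P_1$, so their infimum gives mass at least $p/2$ to $U_1$. Let $\nu_{x,y}$ be the normalized restriction of this infimum to $U_1$. Then (A2') holds by Step~2. For $z\in\{x,y\}$, \eqref{eq:return} gives
\[
\delta_zP_{T+1}\geq\P_z(X_T\in U)\,\mu_zP_1\geq\frac{p}{2C_U}\,\P_z(T+1<\tau_\d)\,\nu_{x,y},
\]
which is (A1').
\end{proof}

\section{Quasi-stationary behavior of random strings}

\subsection{A general result}
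\label{sec:result}

Let $D\subset\R^d$, $d\geq1$, be a bounded Lipschitz domain (in particular, $D$ is open and connected). Let $I$ be either $[0,1]$ with Neumann boundary conditions (\emph{open strings}) or the circle $\R/\mathbb Z$ (\emph{closed strings}). We consider the mild solution $u(t)=u(t,\cdot)\in C(I;\R^d)$ of
\begin{equation}\label{eq:spde}
\d_tu=\d_x^2u+b(x,u)+\sigma(x,u)\dot W,
\end{equation}
where $\dot W$ is a $d$-dimensional space-time white noise. The coefficients $b:I\times\R^d\to\R^d$ and $\sigma:I\times\R^d\to\R^{d\times d}$ are bounded, measurable, and Lipschitz in the second variable uniformly in the first. We assume that $\sigma$ is invertible, with bounded inverse. Equation \eqref{eq:spde} has a unique solution for every continuous initial condition \cite[Chapter~3]{Wa}, and it defines a continuous Feller, hence strong Markov, process on $C(I;\R^d)$.

We write $\|\cdot\|$ for the uniform norm on $I$ and $\|\cdot\|_2$ for the norm of $L^2(I)$. Points of $\R^d$ are identified with constant strings. For $f\in C(I;\R^d)$, set
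\[
\rho(f)=\min_{x\in I}\dist(f(x),\R^d\setminus D).
\]
For open strings, $E$ is the set of all continuous $f:I\to D$. For closed strings, $E$ is the set of continuous loops in $D$ which are contractible in $D$. In both cases $E$ is a connected open subset of $C(I;\R^d)$. The absorbed process is $X_t=u(t)$ for $t<\tau_\d:=\inf\{t\geq0:\rho(u(t))=0\}$, and $X_t=\d$ afterwards.

Let $H^2_I$ be the space of $H^2$ functions satisfying the boundary conditions, and let $\HH_T=H^1(0,T;L^2)\cap L^2(0,T;H^2_I)$. Elements of $\HH_T$ are continuous on $[0,T]\times I$, and are called \emph{paths}. The \emph{action} of a path is
\[
J(v)=\int_0^T\|\d_tv-\d_x^2v\|_2^2\,dt .
\]
It is additive under concatenation. A loop $w$ of class $C^2$ is called \emph{$N$-tame} if $\|w'\|\leq N$ and $\|w''\|\leq N^2$. For closed strings and $N\geq1$, define
\[
\Lambda(N)=\sup_{w\in E,\ w\ N\text{-tame}}\ \inf\big\{J(v):v\in\HH_1\text{ with values in }D,\ v(0)=w,\ v(1)\text{ constant}\big\}.
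\]
This is the energy of the force needed to contract an $N$-tame loop inside $D$ in unit time. The function $\Lambda$ is non-decreasing and depends only on $D$.

\begin{thm}\label{thm:main}
Under the above assumptions, the following holds.
\begin{enumerate}
\item[(i)] Open strings satisfy \eqref{eq:cv} and \eqref{eq:bhp}.
\item[(ii)] Closed strings satisfy \eqref{eq:cv} and \eqref{eq:bhp} provided that
\[
\sum_{n\geq0}16^{-n}\Lambda(2^n)<\infty .
\]
\item[(iii)] Conversely, suppose that, for closed strings, there is a probability measure $\alpha$ on $E$ such that $\sup_{f\in E}\|\P_f(X_t\in\cdot\mid t<\tau_\d)-\alpha\|_{TV}\to0$ as $t\to\infty$. Then
\[
\sup_{n\geq0}16^{-n}\Lambda(2^n)<\infty .
\]
\end{enumerate}
\end{thm}

The proof occupies Section~\ref{sec:proof}. It compares the cost of straightening a string of length $N$ with the rate $N^4$ at which such a string is absorbed or becomes shorter.

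\begin{rem}
The absorbed process only depends on the values of the coefficients on $I\times D$, so polynomial reaction terms are allowed. Subtracting a $C^2$ profile $f_*$ which satisfies the boundary conditions preserves the form of \eqref{eq:spde}. The theorem and Corollary~\ref{cor:dehn} below therefore cover, for instance, stochastic Allen--Cahn systems absorbed on leaving a ball $\{f:\|f-f_*\|<R\}$ of any radius.
\end{rem}

\subsection{The case of closed strings and the fundamental group}
\label{sec:dehn}

Let $\delta_D(N)$ be the supremum, over contractible Lipschitz loops in $\overline D$ of length at most $N$, of the infimum of the areas of Lipschitz discs in $\overline D$ bounded by the loop. The universal cover $Y$ of $\overline D$, with its length metric, is locally compact, geodesic and cocompact, and it is locally bi-Lipschitz equivalent to a convex set. We use two results on such spaces from Lytchak, Wenger and Young~\cite{LWY}.
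\begin{itemize}
\item The function $\delta_D$ has the growth of the Dehn function of $\pi_1(\overline D)$, up to the usual equivalence generated by $f(N)\leq Cg(CN+C)+CN+C$ \cite[Theorem~1.1 and Section~2]{LWY}.
\item If $\delta_D(N)\leq CN^2$ for all $N>0$ and $0<a<1$, then every $a$-H\"older map from a subset of $\R^2$ to $Y$ extends to $\R^2$, with H\"older constant multiplied by a factor depending only on $Y$ and $a$ \cite[Theorem~1.4]{LWY}.
\end{itemize}
The bound $\delta_D(N)\leq CN^2$ is automatic for small $N$. Lemma~\ref{lem:push} below shows that $\pi_1(\overline D)=\pi_1(D)$.

\begin{cor}\label{cor:dehn}
Consider closed strings.
\begin{enumerate}
\item[(a)] If the Dehn function of $\pi_1(D)$ is $O(N^2)$, then \eqref{eq:cv} holds. This is the case if $D$ is simply connected, and for every bounded Lipschitz domain if $d\leq3$.
\item[(b)] If the Dehn function of $\pi_1(D)$ is not $O(N^3)$, then the conditional laws do not converge uniformly, at any speed. For every $d\geq4$, this happens in some bounded domain with $C^\infty$ boundary, for all admissible $b$ and $\sigma$.
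\end{enumerate}
\end{cor}

From now on, $c$ and $C$ denote positive constants which may change from line to line. They never depend on $N$ or on the initial condition. Integration by parts gives, for $w\in H^2_I$ and $v\in\HH_T$,
\begin{gather}
\|w'\|_2^2\leq\|w\|\,\|w''\|_2,\qquad \int_I|w'|^4\leq9\|w\|^2\|w''\|_2^2,\label{eq:gn}\\
\int_0^T\big(\|\d_tv\|_2^2+\|\d_x^2v\|_2^2\big)dt+\|\d_xv(T)\|_2^2=J(v)+\|\d_xv(0)\|_2^2 .\label{eq:energy}
\end{gather}
The next lemma is a standard construction (compare~\cite{BZ}). It is used for both open and closed strings.

\begin{lem}\label{lem:push}
There are $r_0\in(0,1]$ and a smooth compactly supported vector field $\xi$ on $\R^d$ such that the maps $\Phi_\theta=\mathrm{id}+\theta\xi$ and $\Phi=\Phi_1$ satisfy
\[
\rho(\Phi_\theta(z))\geq\rho(z)\wedge r_0\quad(z\in D,\ 0\leq\theta\leq1),\qquad \rho(\Phi(z))\geq r_0\quad(z\in\overline D).
\]
Moreover, if $w\in H^2_I$ and $v\in\HH_T$ take values in a fixed bounded set, then
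\begin{align}
J\big((\Phi_{t/s}\circ w)_{0\leq t\leq s}\big)&\leq C\big(s^{-1}+s\|w''\|_2^2\big),\qquad s>0,\label{eq:push1}\\
J(\Phi\circ v)&\leq C\big(J(v)+\|\d_xv(0)\|_2^2\big).\label{eq:push2}
\end{align}
\end{lem}

\begin{proof}
Since $\d D$ is locally a graph, it is covered by finitely many balls $B(p_k,r_k)$, $1\leq k\leq k_0$, with unit vectors $e_k$ such that $(\overline D\cap B(p_k,3r_k))+te_k\subset D$ for $0<t\leq r_k$. Let $r_*=\min r_k$. Take smooth functions $0\leq\chi_k\leq1$ supported in $B(p_k,r_k)$ with $\sum\chi_k>0$ on $\d D$, and set $\xi=(r_*/k_0)\sum\chi_ke_k$.

The translation by $\theta\xi(z)$ is a succession of translations in the directions $e_k$ for which $\chi_k(z)>0$. During these, the ball $B(z,\rho(z)\wedge r_*)$ stays in each of the corresponding balls $B(p_k,3r_k)$, and hence stays in $D$. For the same reason $\Phi(\d D)\subset D$. Thus $\Phi(\overline D)$ is a compact subset of $D$, and both inequalities hold for $r_0$ small enough. Finally, \eqref{eq:push1} and \eqref{eq:push2} follow from the chain rule, \eqref{eq:gn} and \eqref{eq:energy}.
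\end{proof}

\begin{lem}\label{lem:area}
For $N\geq1$, one has $\delta_D(N)\leq C(\Lambda(CN)+N^2)^{3/4}$. If $\delta_D(N)=O(N^2)$, then $\Lambda(N)=O(N^{10/3})$.
\end{lem}

\begin{proof}
Take a contractible Lipschitz loop in $\overline D$ of length at most $N$. Parametrize it at constant speed, apply $\Phi$, and mollify at scale $c/N$. This gives a $CN$-tame loop $w\in E$, joined to the original loop by a Lipschitz homotopy in $\overline D$ of area at most $CN$. Let $v$ be a contraction of $w$ with $J(v)\leq\Lambda(CN)+1$. With norms taken in $L^2([0,1]\times I)$, \eqref{eq:gn} and \eqref{eq:energy} bound its area by
\[
\|\d_tv\|_{L^2}\|\d_xv\|_{L^2}\leq C\|\d_tv\|_{L^2}\|\d_x^2v\|_{L^2}^{1/2}\leq C(\Lambda(CN)+N^2)^{3/4}.
\]
The map $v$ is continuous, belongs to $H^1$, and has compact image in $D$. Extending it constantly in time and mollifying makes the homotopy Lipschitz, at the price of an arbitrarily small additional area. This proves the first claim.

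For the second, let $w\in E$ be $N$-tame. View it as a map on the unit circle of $\R^2$ and lift it to $Y$. The extension theorem with $a=9/10$, followed by projection, gives $F:\R^2\to\overline D$ with $F(e^{2\pi ix})=w(x)$ and $|F(p)-F(q)|\leq CN|p-q|^{9/10}$. Let $F_s$ be the mollification of $\Phi\circ F$ at scale $s=cN^{-10/9}$. For $c$ small, $|F_s-\Phi\circ F|\leq r_0/2$, so $F_s$ takes values in $D$. Also $|\nabla F_s|\leq C/s$ and $|\nabla^2F_s|\leq C/s^2$.

Now concatenate three paths of duration $s$: first $\Phi_{t/s}\circ w$, then the linear interpolation from $\Phi\circ w$ to $F_s(e^{2\pi ix})$, and finally $F_s((1-t/s)e^{2\pi ix})$. They take values in $D$ and, since $N\leq C/s$, they satisfy $|\d_tv|\leq C/s$ and $|\d_x^2v|\leq C/s^2$. Their total action is at most $Cs^{-3}\leq CN^{10/3}$. Staying at the final constant until time $1$ costs nothing.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dehn}]
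The first sentences of (a) and (b) follow from Theorem~\ref{thm:main} and Lemma~\ref{lem:area}.

If $d\leq2$, then $\pi_1(D)$ is a finitely generated free group. If $d=3$, then $\overline D$ is a compact $3$-manifold embedded in $\R^3$. By the Schoenflies theorem, it has no closed prime summand other than the sphere. The fundamental group of a compact orientable $3$-manifold without closed Nil or Sol prime summands is automatic (\cite[Theorem~12.4.7]{Ep}, together with geometrization~\cite{MT}). Automatic groups have at most quadratic Dehn function \cite[Theorem~2.3.12]{Ep}. This proves (a).

There is a smooth $2$-sphere in $S^4$ whose complement has the fundamental group $\langle a,t\mid tat^{-1}=a^2\rangle$ \cite[Example~10]{Fo}. The Dehn function of this group is exponential \cite[Section~7.4]{Ep}. Remove a closed tubular neighborhood of the sphere and project stereographically from one of its interior points. This gives a smooth bounded domain of $\R^4$ with that fundamental group. For $d>4$, take its product with a ball and round the corners.
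\end{proof}

\begin{rem}
Corollary~\ref{cor:dehn} does not decide the case of Dehn functions which are at most cubic but not quadratic. Theorem~\ref{thm:main} leaves open only the case where $16^{-n}\Lambda(2^n)$ is bounded and not summable.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

The proof has five parts. The first gives two estimates based on changes of measure, from which (H2) follows. The second shows that the string is unlikely to lie in a thin layer along the boundary. The third and fourth establish (H3) and (H4), and prove (i) and (ii). The last one proves (iii).

\subsubsection{Two estimates by change of measure}

Fix $\kappa=12/25$. Let $\|f\|_\kappa$ be the sum of $\|f\|$ and of the $\kappa$-H\"older seminorm of $f$. For a function $z$ on $[0,T]\times I$, let
\[
[z]=\sup\frac{|z(t,x)-z(t',x')|}{(|t-t'|^{1/2}+|x-x'|)^\kappa}.
\]
The heat semigroup $S_t=e^{t\d_x^2}$, with kernel $G_t$, does not increase $\|f\|$, $\|f\|_\kappa$ or $\|f'\|_2$. On bounded time intervals it satisfies
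\begin{equation}\label{eq:heat}
\begin{gathered}
\|S_tf-f\|\leq Ct^{\kappa/2}\|f\|_\kappa,\qquad\|\d_x^jS_tf\|\leq Ct^{(\kappa-j)/2}\|f\|_\kappa\quad(j=1,2),\\
\|\d_xS_tf\|_2\leq t^{-1/2}\|f\|_2,\qquad\|\d_x^2S_tf\|_2\leq t^{-1/2}\|f'\|_2,\qquad\|\d_xS_tf\|\leq Ct^{-1/4}\|f'\|_2 .
\end{gathered}
\end{equation}
The \emph{stochastic convolution} with predictable coefficients $(\psi,\phi)$ is
\[
Z(t,x)=\int_0^t\!\!\int_IG_{t-s}(x,y)\big(\psi(s,y)\,dy\,ds+\phi(s,y)\,W(ds,dy)\big).
\]
Put $M_p(s)=\sup_y(\|\psi(s,y)\|_{L^p(\P)}+\|\phi(s,y)\|_{L^p(\P)})$. The inequalities of Burkholder and Kolmogorov give the classical bounds \cite[Chapter~3]{Wa}
\begin{equation}\label{eq:conv}
\|Z(t,x)\|_{L^p(\P)}^2\leq C\int_0^t\frac{M_p(s)^2}{\sqrt{t-s}}\,ds,\qquad\big\|[Z]\big\|_{L^p(\P)}\leq C\sup_{s\leq T}M_p(s).
\end{equation}
The first holds for $p\geq2$, and the second for all large $p$. The constants depend only on $p$, $d$ and an upper bound on $T$.

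\begin{lem}\label{lem:tube}
Let $T_0>0$. There is $C$ such that the following holds for all $T\in(0,T_0]$, $v\in\HH_T$, $r\in(0,1]$ and $f\in C(I;\R^d)$. With $d_0=\|f-v(0)\|$,
\[
\P_f\Big(\|u(t)-v(t)\|\leq r+\big(1-\tfrac tT\big)d_0,\ \forall t\leq T\Big)\geq\frac14\exp\Big(-C\Big(J(v)+\frac{d_0^2}T+Tr^{-19/3}\Big)\Big).
\]
\end{lem}

\begin{proof}
Set $V(t)=v(t)+(1-t/T)S_t(f-v(0))$. Then $V(t)=S_tf+\int_0^tS_{t-s}g(s)ds$ with $g=\d_tv-\d_x^2v-T^{-1}S_t(f-v(0))$. Let $\zeta$ be the first time at which $\|u-V\|\geq r$. For $\beta>0$, define
\[
h=\sigma(\cdot,u)^{-1}\big(g-\beta\one_{t\leq\zeta}(u-V)\big).
\]
Almost surely, $\int_0^T\|h\|_2^2\leq H:=C(J(v)+d_0^2/T+T\beta^2r^2)$. Let $\Q$ be the measure with density $\exp(\int h\,dW-\frac12\int\|h\|_2^2)$, under which $\dot W-h$ is a white noise. For $t\leq\zeta\wedge T$,
\[
u(t)-V(t)=Z(t)-\beta\int_0^tS_{t-s}(u(s)-V(s))\,ds,
\]
where $Z$ is a stochastic convolution under $\Q$ with bounded coefficients. Solving this linear equation gives
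\[
u(t)-V(t)=e^{-\beta t}Z(t)+\beta\int_0^te^{-\beta(t-s)}\big(Z(t)-S_{t-s}Z(s)\big)ds .
\]
Since $\|Z(t)\|\leq[Z]t^{\kappa/2}$ and $\|Z(t)-S_{t-s}Z(s)\|\leq C[Z](t-s)^{\kappa/2}$, the right-hand side has norm at most $C[Z]\beta^{-\kappa/2}$. By \eqref{eq:conv}, choosing $\beta=C_1r^{-2/\kappa}$ with $C_1$ large ensures $\Q(\zeta>T)\geq1/2$. The second moment of $d\Q/d\P_f$ is at most $e^H$, so the Cauchy--Schwarz inequality gives $\P_f(\zeta>T)\geq e^{-H}/4$. Finally, $\beta^2r^2=C_1^2r^{-19/3}$.
\end{proof}

Any $f\in E$ can be joined to any non-empty open subset of $E$ by a continuous curve in $E$, along which $\rho$ is bounded away from $0$. Approximating this curve uniformly by a smooth path and applying Lemma~\ref{lem:tube} proves (H2). Taking for $v$ a constant outside $\overline D$ gives $\inf_E\P_f(\tau_\d\leq1)>0$, so $\tau_\d$ is almost surely finite. Assumption (H1) is proved in Appendix~\ref{sec:app}.

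The next lemma plays the role of Borell's Gaussian inequality~\cite{Bo} for multiplicative noise. Its proof uses the drift of F\"ollmer~\cite{Fol}, in the spirit of~\cite{Le}.

\begin{lem}\label{lem:borell}
Let $T>0$. There is $C$ such that, for every $f\in C(I;\R^d)$, every event $A$ depending on $(u(t))_{t\leq T}$ with $\P_f(A)>0$ contains a trajectory of the form
\[
u(t)=S_tf+y(t)+z(t),\qquad 0\leq t\leq T,
\]
where $y\in\HH_T$, $y(0)=z(0)=0$, $J(y)\leq C(1-\log\P_f(A))$ and $[z]\leq C$.
\end{lem}

\begin{proof}
Work in the filtration of $W$ and let $\Q=\frac34\P_f(\cdot\mid A)+\frac14\P_f$. Its density lies between $1/4$ and $1/\P_f(A)$. By martingale representation, this density equals $\exp(\int h\,dW-\frac12\int\|h\|_2^2)$ for a predictable, square integrable $h$. Under $\Q$, $\dot W-h$ is a white noise, and therefore
\[
\frac12\,\E^{\Q}\int_0^T\|h\|_2^2\,dt=\E^\Q\log\frac{d\Q}{d\P_f}\leq-\log\P_f(A).
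\]
Set $y(t)=\int_0^tS_{t-s}(\sigma(\cdot,u)h)(s)ds$, so that $y\in\HH_T$ and $J(y)\leq C\int_0^T\|h\|_2^2$. Then $z=u-S_tf-y$ is a stochastic convolution under $\Q$ with bounded coefficients. By \eqref{eq:conv} and Markov's inequality, each of the two required bounds fails with $\Q$-probability at most $1/8$ when $C$ is large. Since $\Q(A)\geq3/4$, the lemma follows.
\end{proof}

\subsubsection{Leaving the boundary layer}

Below, $N$ is a large integer and
\[
\eps=\eps_N=N^{-20/19}.
\]
This is slightly smaller than $N^{-1}$, the size of the fluctuations of the string at a given point during a time $N^{-4}$.

\begin{lem}\label{lem:layer}
There is $c_0>0$ such that, for all large $N$ and all $f\in C(I;\R^d)$,
\[
\P_f\big(0<\rho(u(N^{-4}))<\eps\big)\leq1-c_0 .
\]
\end{lem}

\begin{proof}
Write $t=N^{-4}$ and $A=\{0<\rho(u(t))<\eps\}$. We show that a cheap local shift pushes a string in $A$ out of $D$, and that the result determines the position of the shift up to bounded multiplicity.

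Since $D$ satisfies a uniform exterior cone condition, there is $M$ such that, for small $\eps$, every $z\in D$ with $\rho(z)<\eps$ is within $M\eps$ of a point at distance at least $3\eps$ from $D$. Let $\mathcal V$ be a finite $1$-dense subset of the closed ball of radius $M$ in $\R^d$. For every such $z$, there is then $a\in\mathcal V$ with $\dist(z+\eps a,D)\geq2\eps$.

Cut $I$ into $N^2$ equal closed intervals $I_i$, and let $I_i^*$ be the union of $I_i$ and its neighbors. Choose smooth functions $0\leq\varphi_i\leq1$ satisfying the boundary conditions, equal to $1$ on $I_i$, vanishing outside $I_i^*$, and with $\|\varphi_i''\|\leq CN^4$. The event $A$ is contained in the union of the events
\[
A_{i,a}=\Big\{\rho(u(t))>0,\ \max_{x\in I_i}\dist(u(t,x)+\eps a,D)\geq2\eps\Big\},\qquad a\in\mathcal V.
\]
Define also
\[
B_i=\Big\{g\in C(I;\R^d):\max_{I_i}\dist(g,D)>\eps,\ \dist(g,D)\leq\eps\text{ outside }I_i^*\Big\}.
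\]
The function $\rho$ vanishes on $B_i$. If $B_i\cap B_j\neq\emptyset$, then $I_i$ meets $I_j^*$. Hence a string belongs to at most five of the sets $B_i$.

Fix $(i,a)$ and put $k(s,x)=(s/t)\eps\varphi_i(x)a$. Let $\tilde u$ solve \eqref{eq:spde} on $[0,t]$, starting from $f$, with the same noise and the additional drift $\d_sk-\d_x^2k$. Then $Z=\tilde u-u-k$ is a stochastic convolution whose coefficients are bounded by $C(|Z|+\eps)$. The first bound in \eqref{eq:conv} gives $\sup_{s\leq t,\,y}\|Z(s,y)\|_{L^p}\leq C\eps$ for $N$ large. The second gives $\E\|Z(t)\|^p\leq C(\eps t^{\kappa/2})^p$. Taking $p$ large, we obtain $\P_f(\|Z(t)\|\geq\eps)\leq CN^{-3}$. On $A_{i,a}\cap\{\|Z(t)\|<\eps\}$ we have $\tilde u(t)\in B_i$. Thus
\[
\P_f(A_{i,a})\leq\P_f(\tilde u(t)\in B_i)+CN^{-3}.
\]

Next let $h=\sigma(\cdot,\tilde u)^{-1}(\d_sk-\d_x^2k)$. It is bounded by $C\eps N^4$ and supported in a space-time set of measure at most $3N^{-6}$, so
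\[
\int_0^t\|h\|_2^2\,ds\leq C\eps^2N^2=CN^{-2/19}.
\]
Under the measure $\Q$ with density $\exp(-\int h\,dW-\frac12\int\|h\|_2^2)$, the process $\tilde u$ has the law of $u$ under $\P_f$. By Burkholder's inequality with a large exponent, this density is smaller than $e^{-1}$ with $\P_f$-probability at most $CN^{-3}$. Therefore
\[
\P_f(\tilde u(t)\in B_i)\leq e\,\P_f(u(t)\in B_i)+CN^{-3}.
\]
Summing over $i$ and $a$ yields
\[
\P_f(A)\leq5e|\mathcal V|\,\P_f(\rho(u(t))=0)+\frac CN\leq5e|\mathcal V|\,(1-\P_f(A))+\frac CN .
\]
This proves the lemma.
\end{proof}

\subsubsection{Entrance into compact sets}

For a constant $R$ chosen below, let $\mathcal K_N$ be the set of $f\in E$ such that $\rho(f)\geq\eps_N$ and
\begin{equation}\label{eq:K}
f=w+z,\qquad w\in H^2_I,\quad\|w'\|_2\leq RN,\quad\|w''\|_2\leq RN^3,\quad\|z\|_\kappa\leq R .
\end{equation}
This set is a compact subset of $E$, by the Arzel\`a--Ascoli theorem and the lower semicontinuity of the norms.

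\begin{lem}\label{lem:entrance}
There are $R,c_3>0$ such that, for all large $N$, all $f\in E$ and all integers $k\geq1$,
\[
\P_f\big(2kN^{-2}<T_{\mathcal K_N}\wedge\tau_\d\big)\leq e^{-c_3kN^2}.
\]
\end{lem}

\begin{proof}
By the Markov property it suffices to treat $k=1$. Set $t_j=N^{-2}+jN^{-4}$ for $0\leq j\leq N^2$. Let $\mathcal L$ be the closed set of functions $w+z$ with $\|w'\|_2\leq R_0N$ and $\|z\|_\kappa\leq R_0$, and let $B$ be the event that $u(t_j)\notin\mathcal L$ for some $j$.

We claim that $\P_f(B)\leq e^{-N^2}$ if $R_0$ is large enough. Otherwise, Lemma~\ref{lem:borell} with $T=1$ provides a trajectory $S_tf+y+z$ in $B$ with $J(y)\leq CN^2$ and $[z]\leq C$. Since $D$ is bounded, \eqref{eq:heat} gives $\|\d_xS_{t_j}f\|_2\leq CN$. Moreover, \eqref{eq:energy} gives $\|\d_xy(t_j)\|_2\leq CN$. These constants do not depend on $R_0$, so for large $R_0$ this trajectory is not in $B$, a contradiction.

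Write $u(t_{j+1})=S_{N^{-4}}u(t_j)+Z_j$. By \eqref{eq:conv}, there is $R_1$ such that, given the past up to time $t_j$, $\|Z_j\|_\kappa>R_1$ has probability at most $c_0/2$. By Lemma~\ref{lem:layer}, the event
\[
F_j=\{\|Z_j\|_\kappa>R_1\}\cup\{0<\rho(u(t_{j+1}))<\eps\}
\]
then has conditional probability at most $1-c_0/2$. Take $R=R_0+R_1$. If $u(t_j)\in\mathcal L$, if $t_{j+1}<\tau_\d$ and if $F_j$ does not occur, then $X_{t_{j+1}}\in\mathcal K_N$ by \eqref{eq:heat}. Hence
\[
\P_f(2N^{-2}<T_{\mathcal K_N}\wedge\tau_\d)\leq\P_f(B)+\P_f\Big(\bigcap_{j<N^2}F_j\Big)\leq e^{-N^2}+(1-c_0/2)^{N^2}.\qedhere
\]
\end{proof}

\subsubsection{Escape to a constant string and proof of (i) and (ii)}

Fix $z_*\in D$. By compactness and connectedness, there is $r_1\in(0,r_0/2]$ such that every point $z$ with $\rho(z)\geq r_0/2$ can be joined to $z_*$ in unit time, with speed at most $C$, inside $\{\rho\geq r_1\}$. Put $r=r_1/5$. To treat both cases together, we set $\Lambda\equiv0$ for open strings.

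\begin{lem}\label{lem:escape}
For all large $N$ and all $f\in\mathcal K_N$,
\[
\P_f\big(4<\tau_\d,\ \|X_4-z_*\|\leq r\big)\geq\exp\big(-C(N^{10/3}+\Lambda(CN))\big).
\]
\end{lem}

\begin{proof}
Write $f=w+z$ as in \eqref{eq:K}.

\emph{Step 1: moving away from the boundary.} Let $w_1=w+S_sz$ with $s=c\eps^{2/\kappa}$. For $c$ small, \eqref{eq:heat} gives $\|f-w_1\|\leq\eps/4$, so that $\rho(w_1)\geq3\eps/4$. It also gives
\[
\|w_1''\|_2\leq RN^3+C\eps^{1-2/\kappa}\leq CN^{10/3},
\]
because $1-2/\kappa=-19/6$. Let $T_1=N^{-10/3}$. By Lemma~\ref{lem:push}, the path $(\Phi_{t/T_1}\circ w_1)_{t\leq T_1}$ stays in $\{\rho\geq3\eps/4\}$ and has action at most $CN^{10/3}$. Apply Lemma~\ref{lem:tube} with radius $\eps/4$, noting that $T_1\eps^{-19/3}=N^{10/3}$. We get
\begin{equation}\label{eq:step1}
\P_f\big(T_1<\tau_\d,\ \|X_{T_1}-\Phi\circ w_1\|\leq\eps/4\big)\geq\exp(-CN^{10/3}).
\end{equation}
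Now set $w_2=\Phi\circ(w+S_{s'}z)$, where $s'>0$ is small and independent of $N$ and $f$. For $N$ large, we have
\[
\|w_2-\Phi\circ w_1\|\leq r,\qquad\rho(w_2)\geq r_0-r,\qquad\|w_2'\|_2\leq CN .
\]

\emph{Step 2: sliding the string along itself.} Let $\ell(x)=x+\int_0^x|w_2'|$ and $L=\ell(1)\leq CN$. The curve $w_2\circ\ell^{-1}$ is $1$-Lipschitz on $[0,L]$. Extend it to $\R$, by constants for open strings and periodically for closed strings, and let $\Gamma$ be its mollification at scale $r$. Then
\[
\|\Gamma\circ\ell-w_2\|\leq r,\qquad|\Gamma'|\leq1,\qquad|\Gamma''|\leq C,
\]
and $\Gamma$ takes values in $\{\rho\geq r_0/2\}$.

Set $\ell_\infty(x)=0$ for open strings and $\ell_\infty(x)=Lx$ for closed strings. The function $q=\ell-\ell_\infty$ belongs to $H^1(I)$, and $\|q\|+\|q'\|_2\leq CN$. For $t\leq T_2=N^{-4/3}$, define
\[
\ell_t=\ell_\infty+(1-t/T_2)S_tq,\qquad v(t)=\Gamma\circ\ell_t .
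\]
We have
\[
\d_tv-\d_x^2v=-T_2^{-1}\Gamma'(\ell_t)S_tq-\Gamma''(\ell_t)(\d_x\ell_t)^2,
\]
and \eqref{eq:heat} gives $\int_I(\d_x\ell_t)^4\leq\|\d_x\ell_t\|^2\|\d_x\ell_t\|_2^2\leq CN^4t^{-1/2}$. Hence $v\in\HH_{T_2}$ and
\[
J(v)\leq C\big(N^2/T_2+N^4\sqrt{T_2}\big)\leq CN^{10/3}.
\]
The final string $w_3=\Gamma\circ\ell_\infty$ is constant in the open case. In the closed case it is a $CN$-tame loop, which is homotopic in $D$ to $f$ and thus belongs to $E$.

\emph{Step 3: contraction.} In the closed case, continue with the path $\Phi_{N^2t}\circ w_3$ for a time $N^{-2}$. Its action is at most $CN^2$ by \eqref{eq:push1}. Then follow $\Phi\circ\bar v$, where $\bar v$ contracts $w_3$ in $D$ in unit time with $J(\bar v)\leq\Lambda(CN)+1$. By \eqref{eq:push2}, this costs at most $C(\Lambda(CN)+N^2)$. Both paths stay in $\{\rho\geq r_0/2\}$.

In both cases we have reached a constant string. Move it to $z_*$ in unit time inside $\{\rho\geq r_1\}$, and keep it there. Steps 2 and 3 together define a path of duration $4-T_1$, contained in $\{\rho\geq r_1\}$, which ends at $z_*$ and has action at most $C(N^{10/3}+\Lambda(CN))$. On the event in \eqref{eq:step1}, its starting point is within $3r$ of $X_{T_1}$. Since $4r<r_1$, the Markov property at $T_1$ and Lemma~\ref{lem:tube} with radius $r$ complete the proof.
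\end{proof}

We can now prove (i) and (ii). Take $N_n=2^{n_0+n}$ with $n_0$ large, $K_n=\mathcal K_{N_n}$, $x_*=z_*$ and $t_*=5$. With the constants of Lemmas~\ref{lem:entrance} and~\ref{lem:escape}, set
\[
a_n=C\big(N_n^{10/3}+\Lambda(CN_n)\big),\qquad b_n=a_{n+1}+n,\qquad s_n=\frac2{N_n^2}\Big\lceil\frac{b_n}{c_3N_n^2}\Big\rceil .
\]
Then (H3) is Lemma~\ref{lem:entrance}. Since $s_n\leq2N_n^{-2}+2b_n/(c_3N_n^4)$ and $\Lambda$ is non-decreasing, \eqref{eq:sum} follows from $\sum16^{-n}\Lambda(2^n)<\infty$.

To check (H4), let $0<r'\leq r$ and apply Lemma~\ref{lem:tube} to $v\equiv z_*$. Starting within $r$ of $z_*$, the process is alive and within $r'$ of $z_*$ at any given time in $[1,1+\bar s]$, with probability bounded below by a positive constant depending on $r'$. Together with Lemma~\ref{lem:escape}, this gives (H4). Theorem~\ref{thm:criterion} applies, and (i) and (ii) are proved.

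\subsubsection{Proof of (iii)}

Choose now $r>0$ so small that $\Phi$ maps the closed $2r$-neighborhood of $D$ into $D$, and let $U=\{g\in E:\|g-z_*\|<r\}$. By (H2), $\alpha P_1(U)>0$. Uniform convergence then gives $T>1$ and $c>0$ such that
\[
\P_f(X_T\in U)\geq c\,\P_f(T-1<\tau_\d)\geq c\,\P_f(T<\tau_\d),\qquad f\in E.
\]
Let $w\in E$ be $N$-tame and put $f=\Phi\circ w$. Then $\rho(f)\geq r_0$ and $\|f''\|\leq CN^2$. Lemma~\ref{lem:tube}, applied to the stationary path $v\equiv f$ with radius $r_0/2$, gives $\P_f(T<\tau_\d)\geq e^{-CN^4}$. Hence $\P_f(X_T\in U)\geq e^{-CN^4}$, with a larger $C$.

By Lemma~\ref{lem:borell}, there is a trajectory $u=S_tf+y+z$ with values in $D$ such that
\[
\|u(T)-z_*\|<r,\qquad J(y)\leq CN^4,\qquad[z]\leq C,\qquad y(0)=z(0)=0.
\]
The functions $z$ satisfying these two last conditions form a compact set for the uniform norm. So there is a finite family of paths vanishing at time $0$, independent of $w$ and $N$, one of which, say $\tilde z$, is uniformly within $r$ of $z$. The path $v=S_tf+y+\tilde z$ starts at $f$, stays within $r$ of $D$, ends within $2r$ of $z_*$, and has action at most $CN^4$. Extend it by
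\[
v(T+t)=z_*+(1-t)S_t(v(T)-z_*),\qquad0\leq t\leq1 .
\]
This extension stays within $2r$ of $z_*$, ends at $z_*$, and has action at most $4r^2$.

Finally, concatenate $(\Phi_t\circ w)_{t\leq1}$, $(\Phi_t\circ f)_{t\leq1}$ and $\Phi\circ v$. By Lemma~\ref{lem:push}, this path contracts $w$ to a constant inside $D$, in time $T+3$ and with action at most $CN^4$. By \eqref{eq:energy}, the action remains at most $CN^4$ after a linear change of time to $[0,1]$. Thus $\Lambda(N)\leq CN^4$, which completes the proof of Theorem~\ref{thm:main}.\qed

\appendix

\section{Proof of (H1) for random strings}
\label{sec:app}

The strong Feller property of equations such as \eqref{eq:spde} goes back to~\cite{PZ}. We include a short proof of the form needed here, using a coupling by change of measure as in~\cite{Wang}. Let $P^0_t$ be the semigroup of \eqref{eq:spde} without absorption. Fix $T\in(0,1]$ and $f,g\in C(I;\R^d)$ with $\lambda:=\|f-g\|\in(0,1]$.

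Let $u$ start from $f$. Let $\tilde u$ solve \eqref{eq:spde} on $[0,T)$, starting from $g$, with the same noise and the additional drift $F=(u-\tilde u)/(T-t)$. The linear terms cancel in the equation for $F$, and we find that $F(t)=T^{-1}S_t(f-g)+Z(t)$, where $Z$ is a stochastic convolution with coefficients bounded by $C|F|$. By \eqref{eq:conv} and the singular Gronwall lemma,
\[
\sup_{t<T,\ x\in I}\E|F(t,x)|^2\leq C\lambda^2/T^2 .
\]
Let $\zeta$ be the first time at which $\int_0^t\|F\|_2^2$ reaches $\lambda$, with $\zeta=T$ if there is no such time before $T$. Markov's inequality gives $\P(\zeta<T)\leq C\lambda/T$.

Let $\bar u$ solve \eqref{eq:spde} on $[0,T]$, starting from $g$, with the additional drift $F\one_{t<\zeta}$. By pathwise uniqueness, $\bar u=\tilde u$ before $\zeta$. As $t\uparrow T$, $u(t,x)-\tilde u(t,x)=(T-t)F(t,x)$ tends to $0$ in probability. Hence $\bar u(T)=u(T)$ almost surely on $\{\zeta=T\}$. By Girsanov's theorem, $\bar u(T)$ has law $\delta_gP^0_T$ under a measure whose density has second moment at most $e^{C\lambda}$. It follows that
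\[
\|\delta_fP_T^0-\delta_gP_T^0\|_{TV}\leq C\lambda/T+(e^{C\lambda}-1)^{1/2}.
\]

For $f,g\in E$, the Markov property at time $T$ gives
\[
\|\delta_fP_1-\delta_gP_1\|_{TV}\leq\|\delta_fP_T^0-\delta_gP_T^0\|_{TV}+\P_f(\tau_\d\leq T)+\P_g(\tau_\d\leq T).
\]
Under $\P_g$, we have $\|u(t)-f\|\leq\|g-f\|+\|S_tf-f\|+[Z]t^{\kappa/2}$ for a stochastic convolution $Z$ with bounded coefficients. So the last two terms tend to $0$ with $T$, uniformly over $\|g-f\|\leq\rho(f)/2$. Letting first $g\to f$ and then $T\to0$ proves (H1).

\end{document}
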